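# A one-resultant proof that polynomial Paley hypergraphs are quasi-random

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Yip and Yoo proved that the $k$-uniform hypergraph defined by the square values of an admissible polynomial over $\mathbb F_q$ has $q^{2k}/2+O(q^{2k-1})$ even partial octahedra. We give a short proof, valid in every odd characteristic, in which one resultant replaces their square-root construction and their analysis of common roots. The proof gives an explicit constant. It also works under a weaker hypothesis, which is necessary as well as sufficient.

## 1. The theorem

Throughout, $k\ge2$, $q$ is a power of an odd prime $p$, and $\chi$ is the quadratic character of $\mathbb F_q$, with $\chi(0)=0$. The polynomial $f\in\mathbb F_q[x_1,\dots,x_k]$ is symmetric, of total degree $d\ge1$.

The hypergraph $Y_{f,q}$ has vertex set $\mathbb F_q$. A $k$-set $\{c_1,\dots,c_k\}$ is an edge when $f(c_1,\dots,c_k)$ is a square, possibly zero.

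Let $N(f)$ be the number of labelled *even partial octahedra* in $Y_{f,q}$. These are the tuples $(a_1,b_1,\dots,a_k,b_k)$ of distinct vertices for which an even number of the $2^k$ sets $\{c_1,\dots,c_k\}$, with $c_i\in\{a_i,b_i\}$, are edges. In [KYY] this number is written $N^*_{Y_{f,q}}(\mathcal O_k^e)$. Following Chung and Graham [CG], a family of these hypergraphs is *quasi-random* if $N(f)\le(1+o(1))q^{2k}/2$ as $q\to\infty$.

As in [KYY], $f$ is *admissible* if

- it is not a constant multiple of the square of a polynomial, and
- the coefficients $H_j$ in $f=\sum_jH_j(x_2,\dots,x_k)x_1^j$ have no common zero over $\overline{\mathbb F}_q$.

We need only the following consequence of admissibility.

> $(*)$ Some irreducible factor of $f$ in $\mathbb F_q[x_1,\dots,x_k]$ has odd multiplicity and involves all $k$ variables.

**Theorem 1.** *If $f$ is admissible, or more generally satisfies $(*)$, then*
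$$\Bigl|N(f)-\frac{q^{2k}}2\Bigr|\le 4^kd^2\,q^{2k-1}.$$
*In particular, for fixed $k$ and $d$ these hypergraphs form a quasi-random family.*

### Previous work

Chung and Graham [CG, §10] treated $f=x_1+\dots+x_k$, with error $O(q^{2k-1/2})$. Slavov's general theorem on simultaneous square values [Sl, Theorem 3], which rests on the Lang–Weil bound, also saves only a factor $q^{1/2}$.

The error $O_{k,d}(q^{2k-1})$ for all admissible $f$ is the main theorem of Kim, Yip and Yoo [KYY, Theorem 1.3]. Theirs is the only proof I know of. It has three parts.

1. Weil's bound reduces the problem to counting the specializations for which a product of $2^{k-1}$ copies of $f$ becomes a constant times a square (their Proposition 4.1).
2. They count the specializations for which a single copy becomes a constant times a square (their Section 3). Following Gyarmati and Sárközy [GS], they construct a candidate square root coefficient by coefficient, tracking denominators and degrees through an induction. They then show that one of the remaining coefficient equations is nontrivial.
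3. A separate case analysis counts the specializations for which two copies share a root (their Section 4.2).

### What is new

We keep the reduction in part 1 and replace parts 2 and 3 by Lemma 2 below. The idea is to follow one root of one irreducible factor. A single resultant guarantees that this root exists, is simple, and is not a root of any other factor. No square root is constructed, and there is no induction or case analysis. No result of [KYY] is used.

Controlling specializations by discriminants or resultants before applying Weil's bound is a standard device; see, for example, [CR]. The observation that copies of an admissible $f$ in different sets of variables are coprime appears in [KYY, §5], in the proof of a different theorem.

Sections 2 and 3 contain the whole proof. Section 4 shows that $(*)$ is necessary, and that the same lemma improves the counting and clique results of [KYY].

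## 2. Three textbook facts

The first two facts are also the external inputs in [KYY].

**(W) Weil's bound** [LN, Theorem 5.41]. If a nonzero $g\in\mathbb F_q[x]$ of degree at most $D$ has a root of odd multiplicity in $\overline{\mathbb F}_q$, then $\bigl|\sum_{x\in\mathbb F_q}\chi(g(x))\bigr|\le D\sqrt q$.

**(Z) Schwartz–Zippel** [Sc, Corollary 1]. A nonzero polynomial of degree at most $D$ in $n$ variables has at most $Dq^{n-1}$ zeros in $\mathbb F_q^n$.

**(R) Resultants.** Let $u=(u_1,\dots,u_n)$ and $A,B\in\mathbb F_q[x,u]$. Suppose that $A$ is irreducible, involves $x$, and does not divide $B$. Then $R=\operatorname{Res}_x(A,B)\in\mathbb F_q[u]$ is nonzero and has degree at most $2\deg A\deg B$. If $v\in\mathbb F_q^n$ and $R(v)\neq0$, then $B(x,v)$ is a nonzero polynomial with no root in $\overline{\mathbb F}_q$ in common with $A(x,v)$.

We recall why (R) holds, to make clear that no condition on leading coefficients is needed. Put $r=\deg_xA\ge1$ and $s=\deg_xB$. Then $R$ is the determinant whose rows list the coefficients of $x^iA$ for $0\le i<s$ and of $x^jB$ for $0\le j<r$. This gives the degree bound. A dependence among the rows would give $A\mid VB$ with $V\ne0$ and $\deg_xV<r$, which is impossible. At $u=v$, the identity $B(x,v)=0$ would give a zero row, and a common root $\alpha$ would give the kernel vector $(1,\alpha,\dots,\alpha^{r+s-1})$.

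## 3. The proof

**Admissibility implies $(*)$.** Since $f$ is not a constant times a square, it has an irreducible factor of odd multiplicity. If this factor omitted a variable, then by symmetry $f$ would have a nonconstant factor free of $x_1$. That factor would divide every $H_j$, so the $H_j$ would have a common zero over $\overline{\mathbb F}_q$.

For $I\subseteq\{1,\dots,n\}$, write $u_I$ for the list of the $u_i$ with $i\in I$, in increasing order of $i$.

**Lemma 2.** *Suppose $f$ satisfies $(*)$. Let $\mathcal T$ be a nonempty family of $(k-1)$-subsets of $\{1,\dots,n\}$, and put*
$$F(x,u)=\prod_{I\in\mathcal T}f(x,u_I),\qquad D=\deg F=d|\mathcal T|.$$
*There is a nonzero $R\in\mathbb F_q[u]$ of degree at most $2dD$ such that*
$$\Bigl|\sum_{x\in\mathbb F_q}\chi(F(x,v))\Bigr|\le D\sqrt q\qquad\text{for all }v\in\mathbb F_q^n\text{ with }R(v)\ne0.$$

*Proof.* Let $P$ be a factor as in $(*)$, of odd multiplicity $e$. Some partial derivative of $P$ is nonzero. Otherwise $P$ would lie in $\mathbb F_q[x_1^p,\dots,x_k^p]$ and so be a $p$-th power. As $f$ is symmetric, we may permute the variables of $P$ so that $\partial P/\partial x_1\ne0$.

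Fix $I\in\mathcal T$ and consider the irreducible polynomial $A=P(x,u_I)$. For every other $J\in\mathcal T$, the polynomial $f(x,u_J)$ omits a variable that occurs in $A$, so it is not divisible by $A$. Hence
$$F=A^eQ\qquad\text{with }A\nmid Q.$$
Nor does $A$ divide $A'=\partial A/\partial x$, which is nonzero and of smaller degree. By (R),
$$R=\operatorname{Res}_x(A,\,A'Q)$$
is nonzero and has degree at most $2dD$.

Suppose $R(v)\neq0$. By (R), $A'(x,v)$ is not the zero polynomial, so $A(x,v)$ is nonconstant and has a root $\alpha\in\overline{\mathbb F}_q$. By (R) again, $A'(\alpha,v)Q(\alpha,v)\ne0$. Thus $\alpha$ is a root of $F(x,v)$ of multiplicity exactly $e$, and (W) applies. ∎

By (Z), $R$ has at most $2dDq^{n-1}$ zeros. Using the trivial bound $q$ at these points and the lemma elsewhere, we obtain
$$S:=\sum_{v\in\mathbb F_q^n}\Bigl(\sum_{x\in\mathbb F_q}\chi(F(x,v))\Bigr)^2\le(D^2+2dD)\,q^{n+1}.\tag{1}$$

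**Proof of Theorem 1.** Take $n=2k-2$, and let $\mathcal T$ consist of the $2^{k-1}$ sets containing exactly one element from each of $\{1,2\},\dots,\{2k-3,2k-2\}$. Then $D=2^{k-1}d\ge2d$, so (1) gives $0\le S\le2D^2q^{2k-1}$.

To each $(a_1,b_1,\dots,a_k,b_k)\in\mathbb F_q^{2k}$ assign the weight
$$w=\tfrac12\bigl(1+\chi(F(a_1,v)F(b_1,v))\bigr)\in[0,1],\qquad\text{where }v=(a_2,b_2,\dots,a_k,b_k).$$
The weights sum to $(q^{2k}+S)/2$.

Call a tuple *degenerate* if two of its entries coincide or $F(a_1,v)F(b_1,v)=0$. By (Z), and since $2\le k\le D$, the number of degenerate tuples is at most
$$\Bigl(\tbinom{2k}2+2D\Bigr)q^{2k-1}\le3D^2q^{2k-1}.$$

For any other tuple, $F(a_1,v)F(b_1,v)$ is the product of the $2^k$ nonzero values $f(c_1,\dots,c_k)$ with $c_i\in\{a_i,b_i\}$. It is a square exactly when the number of non-edges, or equivalently of edges, is even. So $w=1$ if the tuple is an even partial octahedron, and $w=0$ otherwise. Therefore
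$$\Bigl|N(f)-\frac{q^{2k}}2\Bigr|\le\frac S2+3D^2q^{2k-1}\le4D^2q^{2k-1}=4^kd^2q^{2k-1}.\qquad∎$$

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. The hypothesis and the constant

**Proposition 3.** *If $f$ fails $(*)$, then $N(f)\ge q^{2k}-4^kd^2q^{2k-1}$.*

*Proof.* Write $f=ch^2P_1\cdots P_t$, where $c$ is a constant and each $P_j$ omits a variable. If $P_j$ omits $x_i$, then exchanging $a_i$ and $b_i$ matches its $2^k$ values $P_j(c_1,\dots,c_k)$ in equal pairs. So the product of the $2^k$ values of $f$ is a square, and every nondegenerate tuple is an even partial octahedron. The count of degenerate tuples above did not use $(*)$. ∎

Thus, for fixed $k$ and $d$, a family of hypergraphs $Y_{f,q}$ is quasi-random if and only if all its members with sufficiently large $q$ satisfy $(*)$.

For $k=2$, condition $(*)$ is the primitive-kernel condition of [KYY2]. For general $k$, a partial extension beyond admissible polynomials is noted in [KYY, Remark 4.3]. Theorem 1 also covers the irreducible polynomial $x_1x_2+x_2x_3+x_3x_1$, the non-admissible example of [KYY, Remark 2.3].

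The factor $d^2$ cannot be replaced by $o(d^2)$. Let $d$ be an odd prime power, $q=d^2$, and $f=\sum_i(x_i^d+x_i)$. This polynomial has odd degree and is monic in $x_1$, so it is admissible. Its values lie in $\mathbb F_d$, whose elements are all squares in $\mathbb F_q$. Hence $Y_{f,q}$ is complete, and $N(f)-q^{2k}/2\sim\frac12d^2q^{2k-1}$ as $d\to\infty$.

### 4.2. Counting $f$-Diophantine sets

An *$f$-Diophantine set* is a clique of $Y_{f,q}$. Let $K_m$ be the number of such sets of size $m\ge k$, and put $M=\binom mk$. For admissible $f$, [KYY, Theorem 1.7] uses Slavov's theorem to show that
$$K_m=\frac{q^m}{m!\,2^M}+O\bigl((2d)^{2M}q^{m-1/2}+(2d)^{13M/3}q^{m-1}\bigr).$$
Inequality (1) replaces the exponential factors by linear ones and avoids the Lang–Weil bound.

**Corollary 4.** *If $f$ satisfies $(*)$, then*
$$\bigl|m!\,K_m-2^{-M}q^m\bigr|\le2dMq^{m-1/2}+(dM+m^2)q^{m-1}.$$

*Proof.* For $v\in\mathbb F_q^m$, the weight $2^{-M}\prod_{|I|=k}\bigl(1+\chi(f(v_I))\bigr)$ lies in $[0,1]$. It is the indicator that $v$ lists a clique of size $m$, unless two entries coincide or some $f(v_I)$ vanishes. By (Z) there are at most $(dM+m^2)q^{m-1}$ such exceptions.

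Expand the product and sum over $v$. The empty subproduct contributes $2^{-M}q^m$. In any other subproduct, choose a variable $x$ that occurs. The copies of $f$ containing $x$ form a polynomial $F$ as in Lemma 2, with $n=m-1$ and $d\le D\le dM$. The remaining character values are independent of $x$ and have absolute value at most $1$. By Cauchy–Schwarz and (1), the sum of this subproduct has absolute value at most
$$(q^{m-1}\cdot3D^2q^m)^{1/2}\le2dMq^{m-1/2}.$$
There are fewer than $2^M$ such subproducts, each with coefficient $2^{-M}$. ∎

### 4.3. Large $f$-Diophantine sets

For admissible $f$, [KYY, Corollary 1.8] gives the clique number bound $\omega(Y_{f,q})\gg_{k,d}(\log q)^{1/k}$. The authors expect the exponent $1/(k-1)$. They note that this is known for $k=2$ [KYY2], and that better bounds hold for certain sparse polynomials [YY].

Lemma 2 gives the expected exponent in general. We combine it with the usual greedy argument, used for $x_1x_2+1$ in [DK, Theorem 17].

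**Corollary 5.** *Fix $k$ and $d$. As $q\to\infty$, uniformly over $f$ satisfying $(*)$,*
$$\omega(Y_{f,q})\ge(1-o(1))\bigl((k-1)!\,\log_4q\bigr)^{1/(k-1)}.$$

*Proof.* Let $m\ge k$ and $L=\binom{m-1}{k-1}$. For each $j$ with $k\le j\le m$, and each nonempty family $\mathcal T$ of $(k-1)$-subsets of $\{1,\dots,j-1\}$, Lemma 2 supplies a polynomial $R_{j,\mathcal T}(u_1,\dots,u_{j-1})$. Let $G(u_1,\dots,u_m)$ be the product of all these polynomials and all differences $u_i-u_j$ with $i<j$. Then $G\ne0$ and $\deg G\le\Delta:=2d^2mL2^L+m^2$.

We choose $v_1,\dots,v_m\in\mathbb F_q$ in turn, keeping two properties:

- $\{v_1,\dots,v_j\}$ is a clique;
- $G(v_1,\dots,v_j,u_{j+1},\dots,u_m)$ is not the zero polynomial.

Suppose $v_1,\dots,v_{j-1}$ have been chosen. Then every $R_{j,\mathcal T}(v_1,\dots,v_{j-1})$ is nonzero. Let $I$ range over the $(k-1)$-subsets of $\{1,\dots,j-1\}$, of which there are at most $L$. The number of $x$ for which every $f(x,v_I)$ is a square is at least
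$$\sum_{x\in\mathbb F_q}\prod_I\frac{1+\chi(f(x,v_I))}2\ \ge\ \frac q{2^L}-dL\sqrt q,$$
by expanding the product and applying Lemma 2. The second property excludes at most $\Delta$ values of $v_j$, and it forces the $v_i$ to be distinct. So a clique of size $m$ exists whenever
$$q/2^L>dL\sqrt q+\Delta.$$

Fix $0<\varepsilon<1$ and take $m=\bigl\lfloor((1-\varepsilon)(k-1)!\log_4q)^{1/(k-1)}\bigr\rfloor$. Then $L\le m^{k-1}/(k-1)!\le(1-\varepsilon)\log_4q$. The left side of the last display is at least $q^{(1+\varepsilon)/2}$, and the right side is $O_{k,d}(\sqrt q\log^2q)$. The inequality therefore holds for all large $q$. ∎
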